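\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sym}[1]{\mathrm{Sym}_{#1}}
\newcommand{\Orth}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\spn}[1]{\mathrm{Span}\{#1\}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
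\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\defi}[1]{\textsl{#1}}
\newcommand{\ip}[1]{\langle #1 \rangle}

\begin{document}
\begin{frontmatter}

\title{Super Patterns of Orthogonal Matrices without the Strong Inner Product Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Curtis and Shader proved that if an $m\times n$ row orthogonal matrix has the strong inner product property, then every super pattern of its sign pattern allows orthogonality. Their hypothesis is shown to be unnecessary when no two rows have disjoint supports and the numbers of zeros in the rows satisfy explicit inequalities. For $n\geq 6$, every sequence of bounds violating these inequalities admits a counterexample. In particular, the conclusion holds for all row orthogonal matrices with fewer than $n$ zeros. The converse of the Curtis--Shader theorem is also disproved.
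\end{abstract}

\end{frontmatter}

%
%
\section{Introduction}
In 1963 M.~Fiedler asked which arrangements of signs occur in orthogonal matrices \cite{Fiedler}. Work on this question has produced both obstructions and constructions. Waters showed that the evident conditions on pairs of rows and pairs of columns do not suffice \cite{Waters}. Johnson and Waters then found a more general obstruction: an orthogonal matrix of order $n$ has no positive $r\times s$ submatrix with $r+s\geq n+2$ \cite{JW}.

A flexible construction is due to Curtis and Shader \cite{CS}. They introduced the strong inner product property (SIPP) and proved that if a row orthogonal matrix $Q$ has the SIPP, then every super pattern of $\sgn(Q)$ allows orthogonality. When the SIPP fails, their Matrix Liberation Lemma recovers some of the super patterns. Brennan \textit{et al.}~\cite{Brennan} added control over the magnitudes of the new entries, and described special arrangements of zeros, such as staircases, that force the SIPP. Cheung and Shader developed a corresponding property for prescribed singular values \cite{Cheung}. Each of these results rests on a transversal intersection at the given matrix.

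In this paper we remove the transversality hypothesis throughout the largest range that can be described by the numbers of zeros in the rows. Suppose that $d_1\geq\cdots\geq d_m$, that row $i$ of the $m\times n$ row orthogonal matrix $Q$ has at most $d_i$ zeros, and that
\begin{equation}\label{adm}
d_2+d_k+k\leq n+1\quad\text{whenever } 4\leq k\leq m \text{ and } d_k+d_m\geq 2.
\end{equation}
We prove that every super pattern of $\sgn(Q)$ allows orthogonality if and only if no two rows of $Q$ have disjoint supports (Theorem~\ref{main}). For $n\geq 6$ this equivalence fails for every sequence that violates (\ref{adm}) (Theorem~\ref{sharp}). The inequalities permit about $n^2/6$ zeros in a square matrix, and they cover every matrix with at most $n-1$ zeros. We also construct sign patterns all of whose super patterns allow orthogonality, although none of their row orthogonal realizations has the SIPP (Theorem~\ref{converse}).

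Section~\ref{SecPrelim} fixes notation. Section~\ref{SecApprox} introduces an approximate form of the SIPP, and Section~\ref{SecMain} develops the perturbation argument that establishes it. Section~\ref{SecSharp} proves sharpness and gives applications. The converse is treated in Section~\ref{SecConverse}.

%
%
\section{Preliminaries and Notation}\label{SecPrelim}

We work over the reals and assume $m\leq n$. We write $O$ and $I$ for zero and identity matrices, $\be_j$ for the $j$-th standard basis vector, $\sym m$ for the symmetric matrices of order $m$, and $A\circ B$ for the entrywise product. The \defi{row orthogonal} matrices are the members of
\[
\Orth(m,n)=\{Q\in\R^{m\times n}:QQ^T=I\},
\]
and $\Orth(n)=\Orth(n,n)$. A matrix or vector is \defi{nowhere zero} (respectively \defi{positive}) if all of its entries are nonzero (respectively positive). Two rows \defi{overlap} if there is a column in which both are nonzero.

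The \defi{sign pattern} $\sgn(A)$ is the $(0,1,-1)$-matrix of signs of the entries of $A$, and $\Q(S)$ is the set of matrices with sign pattern $S$. The pattern $S$ \defi{allows orthogonality} if $\Q(S)$ contains a row orthogonal matrix. A \defi{super pattern} of $S$ is a sign pattern of the same size that agrees with $S$ wherever $S$ is nonzero. Thus $S$ is a super pattern of itself.

A matrix $Q\in\Orth(m,n)$ has the \defi{SIPP} if no nonzero $X\in\sym m$ satisfies $(XQ)\circ Q=O$.

\begin{theorem}[Curtis and Shader {\cite[Theorem 4.5]{CS}}]\label{CSthm}
If $Q\in\Orth(m,n)$ has the SIPP, then every super pattern of $\sgn(Q)$ allows orthogonality.
\end{theorem}

We use Perron's theorem in the following form. The largest eigenvalue of a positive symmetric matrix is simple, and if the order is at least two, then it exceeds every diagonal entry. Our examples also require two elementary facts.

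\begin{lemma}\label{generic}
Let $C\in\R^{p\times s}$ have no zero row. Then $CU$ is nowhere zero for some $U\in\Orth(s)$. If $I-C^TC$ is positive semidefinite and nonzero, then $U$ can be chosen so that, in addition, every column of $CU$ has length less than $1$.
\end{lemma}
\begin{proof}
The case $s=1$ is clear. For $s\geq2$ the special orthogonal group is a connected analytic manifold that acts transitively on the unit sphere. Hence each entry of $CU$ is an analytic function of $U$ that is not identically zero. Under the additional hypothesis, the same holds for each of the nonnegative functions $1-\|CU\be_j\|^2$. The zero sets of these finitely many functions are nowhere dense, so some $U$ avoids all of them.
\end{proof}

\begin{corollary}\label{complete}
Let $k\leq m\leq n$, and suppose that every column of $Q\in\Orth(k,n)$ has length less than $1$. Then $Q$ extends to a matrix in $\Orth(m,n)$ by appending nowhere zero rows.
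\end{corollary}
\begin{proof}
Extend $Q$ to an orthogonal matrix by appending an $(n-k)\times n$ matrix $F$. No column of $F$ is zero. Apply Lemma~\ref{generic} to $F^T$ and keep $m-k$ rows of $U^TF$.
\end{proof}

%
%
\section{Approximate Strong Inner Product Property}\label{SecApprox}

The conclusion of Theorem~\ref{CSthm} depends only on $\sgn(Q)$, so we are free to move $Q$ before applying it.

\begin{definition}
The matrix $Q\in\Orth(m,n)$ has the \defi{approximate SIPP} if every neighborhood of $Q$ contains a row orthogonal matrix that has the SIPP and has sign pattern $\sgn(Q)$.
\end{definition}

\begin{lemma}\label{easy}
Let $Q\in\Orth(m,n)$. If $Q$ has the approximate SIPP, then every super pattern of $\sgn(Q)$ allows orthogonality. If every super pattern of $\sgn(Q)$ allows orthogonality, then every two rows of $Q$ overlap.
\end{lemma}
\begin{proof}
The first claim follows from Theorem~\ref{CSthm}. For the second, suppose that rows $i$ and $k$ do not overlap, and choose $j$ with $q_{ij}\neq0$. Change the $(k,j)$-entry of $\sgn(Q)$ to $1$. In every realization of this super pattern, the dot product of rows $i$ and $k$ has exactly one nonzero term.
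\end{proof}

Let $Q\in\Orth(m,n)$ have rows $\bv_1^T,\ldots,\bv_m^T$. The \defi{zero spaces} of $Q$ are
\[
A_i=\spn{\be_j:q_{ij}=0}\qquad(1\leq i\leq m).
\]
A matrix $X=[x_{ij}]\in\sym m$ satisfies $(XQ)\circ Q=O$ if and only if
\begin{equation}\label{stress}
\sum_{j=1}^m x_{ij}\bv_j\in A_i\qquad(1\leq i\leq m).
\end{equation}
Since $\bv_i\perp A_i$, condition (\ref{stress}) forces $x_{ii}=0$. Note also that a matrix sufficiently close to $Q$, whose $i$-th row is orthogonal to $A_i$ for every $i$, has the same sign pattern and zero spaces as $Q$.

Matrices with at most three rows need not be moved. For other conditions that force the SIPP, see \cite[Section 3.2]{Brennan}.

\begin{lemma}\label{three}
If $m\leq3$ and every two rows of $Q\in\Orth(m,n)$ overlap, then $Q$ has the SIPP.
\end{lemma}
\begin{proof}
Let $X\in\sym m$ satisfy $(XQ)\circ Q=O$. Fix a column $j$ and put $p_{ik}=x_{ik}q_{ij}q_{kj}$, with $p_{ik}=0$ if an index exceeds $m$. As $X$ has zero diagonal,
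\[
p_{12}+p_{13}=p_{12}+p_{23}=p_{13}+p_{23}=0.
\]
Hence $p_{12}=p_{13}=p_{23}=0$. Choosing a column in which rows $i$ and $k$ are both nonzero gives $x_{ik}=0$.
\end{proof}

The next lemma is a counterpart of the result on appending a nowhere zero row in \cite[Section 3]{CS}.

\begin{lemma}\label{append}
Let $Q\in\Orth(m,n)$ with $m\geq2$, and let $\hat Q$ consist of its first $m-1$ rows. If $\hat Q$ has the approximate SIPP and
\[
\spn{\bv_1,\ldots,\bv_{m-1}}\cap A_m=\{\bzero\},
\]
then $Q$ has the approximate SIPP.
\end{lemma}
\begin{proof}
Let $\hat Q'$ be a row orthogonal matrix near $\hat Q$ with the SIPP and the same sign pattern, and let $W'$ be its row space. If $\hat Q'$ is close enough, then $W'\cap A_m=\{\bzero\}$. Thus the projection onto $(W'+A_m)^\perp$ depends continuously on $\hat Q'$. Project $\bv_m$ onto this space, normalize, and append the result to $\hat Q'$. The matrix $Q'\in\Orth(m,n)$ so obtained tends to $Q$ as $\hat Q'$ tends to $\hat Q$, and eventually has sign pattern $\sgn(Q)$.

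Suppose that $X\in\sym m$ satisfies (\ref{stress}) for $Q'$. Since $x_{mm}=0$ and $W'\cap A_m=\{\bzero\}$, the last row and column of $X$ vanish. The SIPP of $\hat Q'$ now gives $X=O$.
\end{proof}

%
%
\section{Regular Frames and the Main Theorem}\label{SecMain}

We will fix one row and apply induction in its orthogonal complement. This does not preserve coordinate subspaces, so we allow arbitrary subspaces in place of the zero spaces. Treating one vector at a time is in the spirit of the work of Lov\'asz, Saks and Schrijver on orthogonal representations \cite{LSS}. Here we must also remain near a given, possibly degenerate, configuration.

Let $\A=(A_1,\ldots,A_m)$ be a sequence of subspaces of a Euclidean space $E$. A \defi{frame} for $\A$ is an orthonormal sequence $V=(\bv_1,\ldots,\bv_m)$ in $E$ with $\bv_i\perp A_i$ for all $i$. A \defi{stress} of $V$ is a matrix $X\in\sym m$ satisfying (\ref{stress}). As before, every stress has zero diagonal. The frame is \defi{regular} if its only stress is $O$. Thus $Q$ has the SIPP exactly when its rows form a regular frame for its zero spaces.

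The following is the usual consequence of transversality.

\begin{lemma}\label{stable}
Let $V$ be a regular frame for $\A$, and for each $i$ let the vectors $\ba_{i\ell}$ form a basis of $A_i$. Let $\Omega$ be a neighborhood of $V$ in $E^m$. If the vectors $\ba'_{i\ell}$ are sufficiently close to $\ba_{i\ell}$ and the numbers $c_{i\ell}$ are sufficiently close to $0$, then $\Omega$ contains an orthonormal sequence $(\bw_1,\ldots,\bw_m)$ with $\ip{\bw_i,\ba'_{i\ell}}=c_{i\ell}$ for all $i$ and $\ell$.
\end{lemma}
\begin{proof}
Consider the functions $\frac12\ip{\bw_i,\bw_i}$, $\ip{\bw_i,\bw_j}$ for $i<j$, and $\ip{\bw_i,\ba_{i\ell}}$ on $E^m$. A linear relation among their gradients at $V$ has the form
\[
\sum_j x_{ij}\bv_j+\sum_\ell y_{i\ell}\ba_{i\ell}=\bzero\qquad(1\leq i\leq m),
\]
where $X$ is symmetric. Then $X$ is a stress, so $X=O$, and hence every $y_{i\ell}=0$. The gradients are therefore independent. Apply the implicit function theorem with the $\ba'_{i\ell}$ and $c_{i\ell}$ as parameters.
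\end{proof}

\begin{observation}\label{project}
Let $V$ be a frame for $\A$, let $W=\spn{\bv_1,\ldots,\bv_r}$, and let $P$ be the orthogonal projection onto $W^\perp$. A sequence $(\bw_{r+1},\ldots,\bw_m)$ in $W^\perp$ is a frame for $(PA_{r+1},\ldots,PA_m)$ if and only if $(\bv_1,\ldots,\bv_r,\bw_{r+1},\ldots,\bw_m)$ is a frame for $\A$. Applying $P$ to (\ref{stress}) shows that deleting the first $r$ rows and columns from a stress of the longer frame gives a stress of the shorter one.
\end{observation}

Call $(n;d_1,\ldots,d_m)$ \defi{tame} if, whenever $\dim E=n$ and $\dim A_i\leq d_i$ for all $i$, the regular frames for $\A$ are dense in the set of frames for $\A$. For a frame $V$ put
\[
K(V)=\{k\geq2:\bv_1\in A_k\}.
\]
The next lemma is the main step.

\begin{lemma}\label{peel}
Let $m\geq2$, $\dim E=n$ and $\dim A_i\leq d_i$ for all $i$. Suppose that $(n-1;d_2,\ldots,d_m)$ is tame. If an open set $\Omega\subseteq E^m$ contains a frame for $\A$, then it contains a frame $V$ such that
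\begin{enumerate}
\item[\rm (i)] every stress $X$ of $V$ has $x_{ij}=0$ unless $\{i,j\}=\{1,k\}$ for some $k\in K(V)$; and
\item[\rm (ii)] if $V$ is not regular, then $K(V)$ is nonempty and
\[
d_1+d_k+|K(V)|\geq n+1\quad\text{for every }k\in K(V).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a frame $V\in\Omega$ for which $K=K(V)$ has minimum size. Let $H=\bv_1^\perp$ and let $P$ be the orthogonal projection onto $H$. By tameness and Observation~\ref{project}, we may move $\bv_2,\ldots,\bv_m$ slightly so that they form a regular frame for $(PA_2,\ldots,PA_m)$. This changes neither $\bv_1$ nor $K$.

Let $X$ be a stress of $V$. By Observation~\ref{project}, $x_{ij}=0$ for $i,j\geq2$, and we know that $x_{11}=0$. For $k\geq2$ condition (\ref{stress}) now reads $x_{k1}\bv_1\in A_k$. This proves (i).

Assume that $V$ has a nonzero stress $X$. By (i), $K$ is nonempty and $\sum_{k\in K}x_{1k}\bv_k$ is a nonzero vector of $A_1$. Consequently, the subspace
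\[
N=\big(\spn{\bv_1}+A_1+\spn{\bv_k:k\in K}\big)^\perp
\]
satisfies
\begin{equation}\label{dimN}
\dim N\geq n-1-(d_1+|K|-1)=n-d_1-|K|.
\end{equation}
We claim that $N\subseteq A_k$ for every $k\in K$. Since $\bv_1\in A_k$ and $\bv_1\perp N$, the claim gives $\dim N\leq d_k-1$, and then (ii) follows from (\ref{dimN}).

Suppose that the claim fails. Choose $k_0\in K$ and a unit vector $\bu\in N\setminus A_{k_0}$. Let $R_t$ be the rotation that fixes $\{\bv_1,\bu\}^\perp$ pointwise and sends $\bv_1$ to $\cos(t)\bv_1+\sin(t)\bu$. For $k\geq2$ define subspaces of $H$ by
\[
A_k'=
\begin{cases}
PA_k+\spn{\bu}&\text{if }k\in K,\\
PA_k&\text{if }k\notin K.
\end{cases}
\]
For $k\in K$ we have $\dim PA_k=\dim A_k-1$. Hence $\dim A'_k\leq d_k$ for all $k\geq 2$. Since $\bu\perp\bv_k$ for $k\in K$, the sequence $(\bv_2,\ldots,\bv_m)$ is a frame for $(A_2',\ldots,A_m')$. By tameness, these subspaces have a regular frame $(\bw_2,\ldots,\bw_m)$ in $H$ with $(\bv_1,\bw_2,\ldots,\bw_m)\in\Omega$.

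We compare $A_k'$ with $PR_{-t}A_k$. For each $\ba\in E$ we have $R_{-t}\ba-\ba\in\spn{\bv_1,\bu}$. Thus $PR_{-t}A_k\subseteq A_k'$ when $k\in K$. When $k\notin K$, the map $P$ is injective on $A_k$. In this case the image of a basis of $A_k$ under $PR_{-t}$ tends to a basis of $A_k'$ as $t\to0$. By Lemma~\ref{stable}, for small $t$ there are orthonormal vectors $\bw_2(t),\ldots,\bw_m(t)$ in $H$ such that $\bw_k(t)\to\bw_k$ as $t\to0$ and
\[
\bw_k(t)\perp PR_{-t}A_k\qquad(2\leq k\leq m).
\]
As $\bw_k(t)\in H$, this says that $R_t\bw_k(t)\perp A_k$. Also $R_t\bv_1\perp A_1$, because both $\bv_1$ and $\bu$ are orthogonal to $A_1$. Therefore, for small $t$,
\[
V_t=\big(R_t\bv_1,R_t\bw_2(t),\ldots,R_t\bw_m(t)\big)
\]
is a frame for $\A$ that lies in $\Omega$. Subspaces are closed, so $K(V_t)\subseteq K$ for small $t$. Moreover, $k_0\notin K(V_t)$ for small $t\neq0$, since $\bv_1\in A_{k_0}$ and $\bu\notin A_{k_0}$. This contradicts the choice of $K$ and proves the claim.
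\end{proof}

\begin{proposition}\label{tame}
Let $d_1\geq\cdots\geq d_m\geq0$. If $d_1+d_k+k\leq n+1$ for every $k\geq2$ with $d_k>0$, then $(n;d_1,\ldots,d_m)$ is tame.
\end{proposition}
\begin{proof}
We use induction on $m$. For $m=1$ every frame is regular, since stresses have zero diagonal. Let $m\geq2$. If $k\geq3$ and $d_k>0$, then $d_2+d_k+(k-1)\leq n$. By induction, $(n-1;d_2,\ldots,d_m)$ is tame.

Let $V$ be a frame supplied by Lemma~\ref{peel} in a given open set. If $V$ is not regular, let $k=\max K(V)$. Then $d_k>0$ and $|K(V)|\leq k-1$, so Lemma~\ref{peel}(ii) gives $d_1+d_k+k\geq n+2$. This contradicts the hypothesis.
\end{proof}

Our first consequence requires the SIPP of only some of the rows. The case $r=m$ is Theorem~\ref{CSthm}. When $r=0$, conditions (i) and (ii) are vacuous.

\begin{theorem}\label{partial}
Let $Q\in\Orth(m,n)$ have $d_i$ zeros in row $i$. Let $0\leq r\leq m$, let $\hat Q$ consist of the first $r$ rows, and assume $d_{r+1}\geq\cdots\geq d_m$. Suppose that
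\begin{enumerate}
\item[\rm (i)] $\hat Q$ has the SIPP;
\item[\rm (ii)] for each $k>r$, the columns of $\hat Q$ indexed by the support of row $k$ of $Q$ form a matrix of rank $r$; and
\item[\rm (iii)] $d_{r+1}+d_k+k\leq n+1$ for every $k\geq r+2$ with $d_k>0$.
\end{enumerate}
Then $Q$ has the approximate SIPP, and every super pattern of $\sgn(Q)$ allows orthogonality.
\end{theorem}
\begin{proof}
We may assume $r<m$. Let $W$ be the row space of $\hat Q$. By (iii) and Proposition~\ref{tame}, $(n-r;d_{r+1},\ldots,d_m)$ is tame. Hence an arbitrarily small change of the last $m-r$ rows makes them a regular frame for the projections of their zero spaces onto $W^\perp$. The resulting matrix has sign pattern $\sgn(Q)$.

Let $X$ be a stress of its rows. By Observation~\ref{project}, $x_{kj}=0$ for $k,j>r$. Thus $\sum_{j\leq r}x_{kj}\bv_j\in W\cap A_k$ for $k>r$. By (ii) this intersection is $\{\bzero\}$, so $X$ vanishes outside its leading $r\times r$ block. Now (i) gives $X=O$. The last assertion follows from Lemma~\ref{easy}.
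\end{proof}

Call a sequence of integers $d_1\geq\cdots\geq d_m\geq0$ \defi{$n$-admissible} if it satisfies (\ref{adm}). The condition $d_k+d_m\geq2$ in (\ref{adm}) means that $d_k\geq2$ or $d_m\geq1$.

\begin{theorem}\label{main}
Let $(d_1,\ldots,d_m)$ be $n$-admissible, and let $Q\in\Orth(m,n)$ have at most $d_i$ zeros in row $i$ for each $i$. The following are equivalent.
\begin{enumerate}
\item[\rm (i)] Every two rows of $Q$ overlap.
\item[\rm (ii)] $Q$ has the approximate SIPP.
\item[\rm (iii)] Every super pattern of $\sgn(Q)$ allows orthogonality.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{easy} it is enough to assume (i) and prove (ii). We begin with the case in which
\begin{equation}\label{strong}
d_2+d_k+k\leq n+1\quad\text{for every }k\geq4\text{ with }d_k>0.
\end{equation}
By Lemma~\ref{three} we may assume $m\geq4$. Keep $\bv_1$ fixed and let $P$ be the orthogonal projection onto $\bv_1^\perp$. By (\ref{strong}) and Proposition~\ref{tame}, $(n-2;d_3,\ldots,d_m)$ is tame. We may therefore apply Lemma~\ref{peel} to $(PA_2,\ldots,PA_m)$ in the space $\bv_1^\perp$. This gives a frame $V'=(\bv_2',\ldots,\bv_m')$ arbitrarily close to $(\bv_2,\ldots,\bv_m)$. Let $Q'$ be the matrix with rows $\bv_1,\bv_2',\ldots,\bv_m'$, chosen close enough that $\sgn(Q')=\sgn(Q)$, and put
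\[
K=\{k\geq3:\bv_2'\in PA_k\}.
\]

If $V'$ is not regular, then $k=\max K$ satisfies $d_k>0$, $|K|\leq k-2$ and $d_2+d_k+|K|\geq n$. Hence $d_2+d_k+k\geq n+2$, and (\ref{strong}) forces $K=\{3\}$. Thus either $V'$ is regular or $K=\{3\}$.

Let $X\in\sym m$ satisfy $(XQ')\circ Q'=O$. In either case, Observation~\ref{project} and Lemma~\ref{peel}(i) give $x_{ij}=0$ for $i\geq4$ and $j\geq2$. For $i\geq4$ condition (\ref{stress}) then reads $x_{i1}\bv_1\in A_i$. Since rows $1$ and $i$ overlap, $\bv_1\notin A_i$, and so $x_{i1}=0$. Therefore $X$ vanishes outside its leading $3\times3$ block. Lemma~\ref{three} gives $X=O$, so $Q'$ has the SIPP.

If $d_m\geq1$, then (\ref{adm}) is the same as (\ref{strong}). It remains to treat $d_m=0$, in which case $\bv_m$ is nowhere zero. Let $\ell$ be the largest index with $d_\ell\geq2$, or let $\ell=1$ if there is none. The first $\ell$ rows satisfy (\ref{strong}), so they form a matrix with the approximate SIPP. For $k>\ell$ the space $A_k$ is either $\{\bzero\}$ or the span of some $\be_j$. The vectors $\bv_1,\ldots,\bv_{k-1}$ are orthogonal to $\bv_m$, and $\be_j$ is not. Hence $\spn{\bv_1,\ldots,\bv_{k-1}}\cap A_k=\{\bzero\}$. Applying Lemma~\ref{append} for $k=\ell+1,\ldots,m$ completes the proof.
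\end{proof}

%
%
\section{Sharpness and Consequences}\label{SecSharp}

We first show that no further sequence can be allowed in Theorem~\ref{main}. The obstruction used in the proof is that of Johnson and Waters \cite{JW}. The arrangement of zeros extends an example in \cite[Section 6]{CS}.

\begin{theorem}\label{sharp}
Let $n\geq6$, and suppose that the integer sequence $d_1\geq\cdots\geq d_m\geq0$ is not $n$-admissible. Then there is a matrix $Q\in\Orth(m,n)$ such that row $i$ has at most $d_i$ zeros for each $i$, every two rows overlap, and some super pattern of $\sgn(Q)$ does not allow orthogonality.
\end{theorem}
\begin{proof}
We first find integers $k$, $a$ and $b$ with
\[
4\leq k\leq m,\qquad 1\leq a\leq d_k,\qquad 1\leq b\leq d_2,\qquad a+b+k=n+2,
\]
and such that $k=m$ or $a,b\geq2$. Start with an index $k$ at which (\ref{adm}) fails. If $d_k\geq2$, replace $k$ by $\min\{k,n-2\}$, which is at least $4$. Then $4\leq n+2-k\leq d_2+d_k$, so suitable $a,b\geq2$ exist. Otherwise $d_k=d_m=1$, and we take $k=m$, $a=1$ and $b=n+1-m$.

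Choose positive matrices $B_1\in\R^{2\times a}$ and $B_2\in\R^{(k-2)\times b}$, each with largest singular value $1$, and with $B_1$ of rank $2$ if $a\geq2$. Let $B=B_1\oplus B_2$. By Perron's theorem, $I-BB^T$ is positive semidefinite of rank $k-2$ and has positive diagonal. Write $I-BB^T=CC^T$ with $C\in\R^{k\times(k-2)}$. By Lemma~\ref{generic} we may take $C$ to be nowhere zero. Then $[\,B\mid C\,]\in\Orth(k,n)$. If $k=m$, let $Q$ be this matrix.

If $k<m$, then $a,b\geq2$, and Perron's theorem shows that the columns of $B$ have length less than $1$. The eigenvalues of $CC^T$ lie in $[0,1]$, and one of them lies in $(0,1)$ because $B_1$ has rank $2$. Thus $I-C^TC$ is positive semidefinite and nonzero. By Lemma~\ref{generic} we may also assume that the columns of $C$ have length less than $1$. Use Corollary~\ref{complete} to obtain $Q$ by appending $m-k$ nowhere zero rows.

The first two rows of $Q$ have $b$ zeros each, the next $k-2$ have $a$ zeros each, and the rest have none. The last column is nowhere zero, so every two rows overlap.

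Replace each zero of $\sgn(Q)$ by $1$, and suppose that this super pattern has a row orthogonal realization. Its first $k$ rows have the form $[\,B'\mid C'\,]$, where $B'$ is positive and $C'$ has $k-2$ columns. The positive matrix $B'B'^T=I-C'C'^T$ then has largest eigenvalue $1$ with multiplicity at least two. This contradicts Perron's theorem.
\end{proof}

We next specialize to the total number of zeros. If $d_1\geq\cdots\geq d_m\geq0$ are integers with sum at most $n-1$, then
\begin{equation}\label{count}
d_1+d_k+(k-2)\leq d_1+\cdots+d_k\leq n-1\quad\text{for }k\geq2\text{ with }d_k>0.
\end{equation}

\begin{corollary}\label{few}
If $Q\in\Orth(m,n)$ has at most $n-1$ zeros, then $Q$ has the approximate SIPP and every super pattern of $\sgn(Q)$ allows orthogonality. For $m\geq2$ and $n\geq4$ the bound $n-1$ is best possible.
\end{corollary}
\begin{proof}
Order the rows by decreasing number of zeros. By (\ref{count}) these numbers form an $n$-admissible sequence. Two rows that do not overlap contain at least $n$ zeros, so Theorem~\ref{main}(i) holds.

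For sharpness, take two unit rows with complementary supports, each of size at least two, and apply Corollary~\ref{complete}. The result has exactly $n$ zeros, and by Lemma~\ref{easy} one of its super patterns does not allow orthogonality.
\end{proof}

\begin{corollary}\label{twice}
If $Q\in\Orth(m,n)$ has a nowhere zero row and at most $2n-5$ zeros, then the three conditions of Theorem~\ref{main} are equivalent. For $m\geq5$ and $n\geq6$ the bound $2n-5$ is best possible.
\end{corollary}
\begin{proof}
Let $d_1\geq\cdots\geq d_m=0$ be the numbers of zeros in the rows. If (\ref{adm}) fails at $k$, then $k\geq4$ and $d_k\geq2$, and the number of zeros is at least
\[
2d_2+(k-2)d_k=2(d_2+d_k+k)-8+(k-4)(d_k-2)\geq2n-4.
\]
For sharpness, apply Theorem~\ref{sharp} to $(n-4,n-4,2,2,0,\ldots,0)$.
\end{proof}

\begin{corollary}\label{uniform}
Let $m\geq2$ and let $d\geq 0$ be an integer with $2d\leq n-m+1$. If each row of $Q\in\Orth(m,n)$ has at most $d$ zeros, then every super pattern of $\sgn(Q)$ allows orthogonality. For $m\geq4$ and $n\geq6$ the conclusion fails for some such $Q$ whenever $2d>n-m+1$.
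\end{corollary}
\begin{proof}
If $2d\leq n-m+1$, then $(d,\ldots,d)$ is $n$-admissible, and every two rows overlap because $2d<n$. If $2d>n-m+1$ and $m\geq4$, then (\ref{adm}) fails at $k=m$. Apply Theorems~\ref{main} and~\ref{sharp}.
\end{proof}

\begin{example}
In \cite[Section 6]{CS} Curtis and Shader construct orthogonal matrices of order $n\geq7$ that do not have the SIPP, and whose zeros occupy the eight positions
\[
\big(\{1,2\}\times\{3,4\}\big)\cup\big(\{3,4\}\times\{1,2\}\big).
\]
Their application of the Matrix Liberation Lemma leaves an exceptional family of super patterns. These matrices have a nowhere zero row, every two of their rows overlap, and $8\leq2n-5$. By Corollary~\ref{twice}, all $3^8$ super patterns allow orthogonality, including the exceptional ones.
\end{example}

\begin{example}
Let $m=n$ and $d=\lfloor n/3\rfloor$. The sequence
\[
d_k=\max\big\{0,\min\{d,\,n+1-d-k\}\big\}
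\]
is $n$-admissible, and its sum is asymptotic to $n^2/6$. Theorem~\ref{main} places no restriction on the columns in which these zeros occur.
\end{example}

Proposition~\ref{tame} also produces matrices with prescribed zeros.

\begin{corollary}\label{exist}
Every set $Z$ of at most $n-2$ positions in an $m\times n$ array is the set of zero positions of a matrix in $\Orth(m,n)$ with the SIPP.
\end{corollary}
\begin{proof}
Put $A_i=\spn{\be_j:(i,j)\in Z}$, and order the rows so that the numbers $d_i=\dim A_i$ are nonincreasing. Then $d_k+k-1<n$ for every $k$, so a frame for $\A$ can be chosen one vector at a time. Among the matrices whose rows form such a frame, let $Q$ have the fewest zeros.

Suppose that $q_{ij}=0$ for some $(i,j)\notin Z$, and enlarge $A_i$ by $\be_j$. By (\ref{count}) and Proposition~\ref{tame}, the enlarged subspaces have a regular frame arbitrarily close to $Q$. By Lemma~\ref{stable}, a further small change makes the $(i,j)$-entry nonzero and keeps the entries in $Z$ zero. The result has fewer zeros than $Q$, a contradiction. Thus $Q$ has zero set $Z$, and Corollary~\ref{few} finishes the proof.
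\end{proof}

For $m\geq2$ the bound in Corollary~\ref{exist} is sharp, since $n-1$ zeros can make two rows overlap in exactly one column. For $m=n$ the matrix $\left[\begin{smallmatrix}O&Q\\Q^T&O\end{smallmatrix}\right]$ has eigenvalues $\pm1$. Hence every graph obtained from $K_{n,n}$ by deleting at most $n-2$ edges is the graph of a symmetric matrix with two distinct eigenvalues. Bailey and Craigen treated the deletion of a matching \cite{BC}.

Theorems~\ref{main} and~\ref{sharp} settle what can be deduced from bounds on the zeros in each row when $n\geq6$. We do not determine what can be deduced from bounds on the rows and columns together. For instance, we do not know whether there is a constant $c>0$ such that every super pattern of $\sgn(Q)$ allows orthogonality whenever each row and column of $Q\in\Orth(n)$ has at most $cn$ zeros.

%
%
\section{Failure of the Converse}\label{SecConverse}

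In the range of Theorem~\ref{main}, a sign pattern all of whose super patterns allow orthogonality has a row orthogonal realization with the SIPP. We now show that this converse of Theorem~\ref{CSthm} is false in general. The counterexamples have $2n-4$ zeros, one more than Corollary~\ref{twice} permits. Let
\[
L=\left[\begin{array}{rrr}
1&1&1\\1&1&-1\\1&-1&1\\1&-1&-1
\end{array}\right],\qquad
T_1=\left[\begin{array}{rrrr}
1&1&1&-1\\1&1&1&-1
\end{array}\right],
\]
and let $T_2$ be the $4\times4$ sign pattern obtained by appending a column of ones to $L$.

The next lemma combines two classical facts of qualitative matrix theory \cite{BS}: the pattern $L^T$ is an $L$-matrix, and no nowhere zero $3\times3$ pattern is sign-nonsingular. We include the short proofs.

\begin{lemma}\label{Lmatrix}
Every matrix in $\Q(L)$ has rank $3$. Every $\bw\in\R^4$ lies in the column space of some matrix in $\Q(L)$.
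\end{lemma}
\begin{proof}
Up to negation, the rows of $L$ are all the vectors in $\{1,-1\}^3$. Thus, for $N\in\Q(L)$ and $\bz\neq\bzero$, there is a row of $N$ whose dot product with $\bz$ has nonzero terms of only one sign. Hence $N\bz\neq\bzero$.

For the second claim we may assume that some entry $w_i$ is nonzero. The product of the six signed terms in the determinant of a nowhere zero $3\times3$ matrix is negative, so terms of both signs occur. Any term can be made dominant by enlarging its three entries. Therefore the minor of $N\in\Q(L)$ that omits row $i$ takes both signs. If row $i$ of $N$ is scaled toward zero, then $\det[\,N\mid\bw\,]$ tends to $(-1)^iw_i$ times this minor. It follows that $\det[\,N\mid\bw\,]$ takes both signs on the convex set $\Q(L)$, and so it vanishes at some $N$. As $N$ has rank $3$, its column space contains $\bw$.
\end{proof}

Put $\bc_0=(1,0,0,-1)^T$.

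\begin{lemma}\label{product}
Let $M\in\R^{4\times2}$ and $\eta>0$. There exist $C_1\in\Q(T_1)$, $C_2\in\Q(T_2)$, $\lambda\in\{2,3\}$ and $\epsilon>0$ such that
\[
C_2C_1^T=M\qquad\text{and}\qquad\big\|\epsilon C_1^T-[\,\bc_0\mid\lambda\bc_0\,]\big\|<\eta,
\]
and such that $C_1$ has rank $2$ if $M\neq O$.
\end{lemma}
\begin{proof}
Let $M=[\,\bw_1\mid\bw_2\,]$. Choose $\lambda\in\{2,3\}$ so that $\bw=\bw_2-\lambda\bw_1$ is nonzero if $M\neq O$. By Lemma~\ref{Lmatrix}, $\bw$ lies in the column space of some $N=[\,\bn_1\mid\bn_2\mid\bn_3\,]\in\Q(L)$. For small $\delta>0$ put
\[
D=[\,N\mid\bn_1+\delta\bn_2+\delta\bn_3\,]\in\Q(T_2)\qquad\text{and}\qquad\bc=(1,\delta,\delta,-1)^T.
\]
Then $D\bc=\bzero$. Choose $\bu$ with $D\bu=\bw$, taking $\bu=\bzero$ if $M=O$. If $M\neq O$, then $\bc$ and $\bu$ are linearly independent. In either case some $\bz$ satisfies $\bz^T\bc=1$ and $\bz^T\bu=0$. Define
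\[
C_2=D+\epsilon\bw_1\bz^T\qquad\text{and}\qquad C_1^T=[\,\epsilon^{-1}\bc\mid\lambda\epsilon^{-1}\bc+\bu\,].
\]
Then $C_2C_1^T=[\,\bw_1\mid\lambda\bw_1+\bw\,]=M$, and $C_1$ has rank $2$ if $M\neq O$. The sign conditions and the inequality hold when first $\delta$ and then $\epsilon$ are chosen small enough.
\end{proof}

\begin{theorem}\label{converse}
Let $6\leq m\leq n$ and $n\geq11$. There is an $m\times n$ sign pattern $S$, with $2n-4$ zeros and $m-6$ nowhere zero rows, such that every super pattern of $S$ allows orthogonality but no row orthogonal matrix in $\Q(S)$ has the SIPP.
\end{theorem}
\begin{proof}
Let $B_1=\frac1{\sqrt2}\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. Let $B_2$ consist of the first four rows of the nowhere zero orthogonal matrix $I-\frac2{n-6}J$, where $J$ is the all ones matrix of order $n-6\geq5$. The columns of $B_2$ have length less than $1$.

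Append four zero columns to $B_2$, and extend the result to an orthogonal matrix of order $n-2$ by appending rows $[\,F_2\mid F_3\,]$, where $F_3$ has four columns. No column of $[\,F_2\mid F_3\,]$ is zero. The columns of $F_3$ are orthonormal, so $F_3\bc_0\neq\bzero$. By Lemma~\ref{generic}, applied to $[\,F_2\mid F_3\mid F_3\bc_0\,]^T$, we may assume that $F_2$, $F_3$ and $F_3\bc_0$ are nowhere zero. Keep only the first $m-6$ rows of $F_2$ and $F_3$, and put $F_1=[\,-F_3\bc_0\mid F_3\bc_0\,]$. Define
\[
\renewcommand*{\arraystretch}{1.4}
S=\left[\begin{array}{c|c|c}
\sgn(B_1)&O&T_1\\ \hline
O&\sgn(B_2)&T_2\\ \hline
\sgn(F_1)&\sgn(F_2)&\sgn(F_3)
\end{array}\right],
\]
where the last block row is absent if $m=6$. The number of zeros is $2(n-6)+8=2n-4$.

We first show that no row orthogonal $Q\in\Q(S)$ has the SIPP. Write the first six rows of $Q$ as
\[
\renewcommand*{\arraystretch}{1.4}
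\left[\begin{array}{c|c|c}
Y_1&O&C_1\\ \hline O&Y_2&C_2
\end{array}\right].
\]
Then $C_2C_1^T=O$. By Lemma~\ref{Lmatrix}, $C_2$ has rank at least $3$, so $C_1$ has rank at most $1$. Since $C_1\neq O$, the matrix $C_2$ is singular. Choose nonzero $\bx\in\R^2$ and $\by\in\R^4$ with $\bx^TC_1=\by^TC_2=\bzero^T$. The nonzero symmetric matrix
\[
X=\left[\begin{array}{cc}O&\bx\by^T\\ \by\bx^T&O\end{array}\right]\oplus O
\]
has the property that $XQ$ vanishes outside the two zero blocks of $S$. Thus $(XQ)\circ Q=O$.

Now let $S'$ be a super pattern of $S$. Choose $G_1\in\R^{2\times(n-6)}$ and $G_2\in\R^{4\times2}$ having the signs that $S'$ assigns to the two zero blocks, and put
\[
M=-(G_2B_1^T+B_2G_1^T).
\]
Neither $B_1$ nor $B_2$ has a zero column, so changing a single entry of $G_1$ or $G_2$ changes $M$. Hence we may assume that $M\neq O$ if $S'\neq S$. Choose $C_1$ and $C_2$ by Lemma~\ref{product}. Since
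\[
[\,\bc_0\mid\lambda\bc_0\,]B_1=\tfrac1{\sqrt2}[\,(1+\lambda)\bc_0\mid(1-\lambda)\bc_0\,]
\]
and $\lambda\in\{2,3\}$, a sufficiently small $\eta$ ensures that
\begin{equation}\label{lastrows}
\sgn(-F_3C_1^TB_1)=\sgn(F_1).
\end{equation}

We seek the first six rows of a realization of $S'$ in the form
\[
\renewcommand*{\arraystretch}{1.4}
Q_t=\left[\begin{array}{c|c|c}
Y_1&t^2G_1&tC_1\\ \hline t^2G_2&Y_2&tZ
\end{array}\right],
\]
where $t>0$. This matrix is row orthogonal if and only if
\begin{align}
Y_1Y_1^T+t^4G_1G_1^T+t^2C_1C_1^T&=I,\label{c1}\\
Y_2Y_2^T+t^4G_2G_2^T+t^2ZZ^T&=I,\label{c2}\\
G_2Y_1^T+Y_2G_1^T+ZC_1^T&=O.\label{c3}
\end{align}
At $t=0$ these equations have the solution $(Y_1,Y_2,Z)=(B_1,B_2,C_2)$. We claim that for small $t$ they have solutions tending to this one.

If $S'=S$, then $G_1$, $G_2$ and $M$ vanish, and we take $Z=C_2$ and $Y_i=(I-t^2C_iC_i^T)^{1/2}B_i$. If $S'\neq S$, then $C_1$ has rank $2$. At the solution for $t=0$, the derivative of the left sides of (\ref{c1})--(\ref{c3}) with respect to $(Y_1,Y_2,Z)$ sends $(\dot Y_1,\dot Y_2,\dot Z)$ to
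\[
\big(\dot Y_1B_1^T+B_1\dot Y_1^T,\ \ \dot Y_2B_2^T+B_2\dot Y_2^T,\ \ G_2\dot Y_1^T+\dot Y_2G_1^T+\dot ZC_1^T\big).
\]
This map is onto $\sym2\times\sym4\times\R^{4\times2}$. Indeed, $\dot Y_i=\frac12H_iB_i$ produces any symmetric matrices $H_1$ and $H_2$ in the first two components, and $\dot Z$ can then be chosen to produce any third component. The claim follows from the implicit function theorem.

For small $t>0$ the matrix $Q_t$ therefore realizes the first six rows of $S'$. If $m>6$, let $F=[\,O\mid F_2\mid F_3\,]\in\Orth(m-6,n)$ and
\[
\Gamma_t=FQ_t^T=[\,t^2F_2G_1^T+tF_3C_1^T\mid F_2Y_2^T+tF_3Z^T\,].
\]
Since $F_2B_2^T=O$, we have $\Gamma_t\to O$ as $t\to0$. The rows of
\[
F(t)=(I-\Gamma_t\Gamma_t^T)^{-1/2}(F-\Gamma_tQ_t)
\]
are orthonormal and are orthogonal to the rows of $Q_t$. The last $n-2$ columns of $F(t)$ tend to the nowhere zero matrix $[\,F_2\mid F_3\,]$. Its first two columns, divided by $t$, tend to $-F_3C_1^TB_1$. By (\ref{lastrows}), for small $t>0$ the matrix obtained by appending $F(t)$ to $Q_t$ is a row orthogonal realization of $S'$.
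\end{proof}

\end{document}
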